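\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\P}{\mathbf{P}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\hP}{\widehat{\mathbb{P}}}
\newcommand{\hE}{\widehat{\mathbb{E}}}
\newcommand{\X}{\mathbf{X}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\tu}{\tilde u}
\newcommand{\tl}{\tilde\ell}
\newcommand{\tr}{\tilde r}
\newcommand{\ms}{\mathsf}

\begin{document}
\title{The Yaglom limit for branching Brownian motion\\ with absorption and competition}
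\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Consider branching Brownian motion with drift $-\rho$ and absorption at the origin, in which particles also compete: any two of them merge at rate $\gamma$ with respect to their intersection local time. We determine the survival and quasi-stationary behavior of this process for every $\gamma>0$. The critical drift is the speed $v<\sqrt2$ of the stochastic Fisher--KPP front. For every $\rho>v$, we find the exact asymptotics of the survival probability and prove convergence in total variation to a Yaglom limit. Near $\rho=v$, the extinction time is approximated by a Brownian hitting time, uniformly over all initial configurations. The critical survival probability is therefore of order $t^{-1/2}$, in place of Kesten's stretched exponential. As $\eps=\rho-v\downarrow0$, the Yaglom limit has density $2/\gamma$ on an interval whose length, multiplied by $\eps$, has a limiting Gamma law. Thus arbitrarily weak competition changes all the near-critical exponents of the classical model.
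\end{abstract}

{\small MSC: Primary 60J80; Secondary 60K35, 60J65, 60H15

Keywords: Branching Brownian motion, competition, stochastic Fisher--KPP equation, Yaglom limit, quasi-stationary distribution}

\section{Introduction}

In branching Brownian motion with absorption, particles move on $(0,\infty)$ as Brownian motions with drift $-\rho$, split in two at rate $1$, and die when they reach $0$. It is a basic model for a population that must keep up with a deteriorating environment.

Kesten \cite{kesten} proved that extinction is certain exactly when $\rho\ge\sqrt2$. Write $\eps=\rho-\sqrt2$ for the moment. The probability of surviving forever vanishes like $e^{-\Theta(|\eps|^{-1/2})}$ as $\eps\uparrow0$ \cite{ds07,bbs11}. At $\eps=0$, the probability of surviving until time $t$ is $e^{-\Theta(t^{1/3})}$ \cite{kesten,bbs14,ms22}. For $\eps>0$, Harris and Harris \cite{hh07} found its exact asymptotics. Berestycki, Liu, Mallein and Schweinsberg \cite{blms} then constructed the Yaglom limit, and showed that as $\eps\downarrow0$ it places $e^{\Theta(\eps^{-1/3})}$ particles on an interval of length $\Theta(\eps^{-1/3})$.

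These results rest on the independence of different families, and they describe populations of unbounded density. Our aim is to find what replaces them when resources are limited. Fix $\gamma>0$. The intersection local time of two trajectories $Y,Y'$ is
\[
L_t=\lim_{\eta\downarrow0}\frac1{2\eta}\int_0^t\1_{\{|Y_s-Y'_s|\le\eta\}}\,ds.
\]
We add to the dynamics the rule that each unordered pair of particles merges into one particle at rate $\gamma\,dL_t$. This is the local form of logistic competition, and it destroys the branching property.

Without drift and absorption, the resulting \emph{free system} is Shiga's moment dual \cite{shiga,at00} of the stochastic Fisher--KPP equation
\begin{equation}\label{spde}
\partial_tu=\tfrac12\partial_x^2u+u(1-u)+\sqrt{\gamma u(1-u)}\,\dot W.
\end{equation}
The Poisson process of intensity $2/\gamma$ is invariant for the free system \cite{dms03}, so $2/\gamma$ is the carrying capacity. (By duality, this says that $\exp(-\frac2\gamma\int u_t)$ is a martingale for compactly supported data, which follows from It\^o's formula.)

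We use the notation of \cite{blms}. Let $\mathfrak P^*$ be the set of finite nonzero point measures on $(0,\infty)$, with the weak topology. Let $N(\nu)$ be the number of atoms of $\nu$ and $M(\nu)$ the largest atom, with $M(0)=0$. We write $\X_t$ for the configuration at time $t$ of the process with drift, absorption and competition, $\zeta$ for its extinction time, and $\P^\rho_\nu$ for its law when $\X_0=\nu$. Throughout, $\rho>0$, and $\gamma>0$ is arbitrary but fixed.

\subsection{The Yaglom limit in the presence of competition}

The constants in our results come from the position $R_t$ of the right-most particle in the free system started from one particle at $0$.

\begin{proposition}\label{front}
The limit $\Lambda(\theta)=\lim_{t\to\infty}t^{-1}\log\E e^{\theta R_t}$ exists for $\theta\ge0$. The function $\Lambda$ is real analytic on $[0,\infty)$, with $\Lambda''>0$ and $\Lambda(\theta)\ge\theta^2/2$. Setting $v=\Lambda'(0)$ and $\sigma^2=\Lambda''(0)$, we have $0<v<\sqrt2$, and $(R_n-vn)/\sqrt n$ converges in law to a centered Gaussian variable of variance $\sigma^2$.
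\end{proposition}

By duality, $v$ is the speed of the front in \eqref{spde}, which was already known to exist \cite{ms95,cd05,mmr21}. Its asymptotics as $\gamma\downarrow0$ were predicted in \cite{bd97} and proved in \cite{mmq11}. For $\rho>v$, let
\[
I(\rho)=\sup_{\theta\ge0}\big(\theta\rho-\Lambda(\theta)\big)>0.
\]
A law $\D$ on $\mathfrak P^*$ is \emph{quasi-stationary with parameter} $\lambda$ if $\P^\rho_\D(\X_t\in\cdot\,,\zeta>t)=e^{-\lambda t}\D$ for all $t$. It is \emph{minimal} if no quasi-stationary law has a larger parameter. Our first theorem covers the whole subcritical phase, including the drifts $v<\rho\le\sqrt2$ at which the classical process is not subcritical.

\begin{theorem}\label{yaglom}
For every $\rho>v$, there are a function $h_\rho:\mathfrak P^*\to(0,\infty)$ and a law $\D^\rho$ on $\mathfrak P^*$ such that for all $\nu\in\mathfrak P^*$, as $t\to\infty$,
\[
\P^\rho_\nu(\zeta>t)\sim h_\rho(\nu)\,t^{-3/2}e^{-I(\rho)t},
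\qquad
\big\|\P^\rho_\nu(\X_t\in\cdot\mid\zeta>t)-\D^\rho\big\|_{\rm TV}\to0.
\]
The law $\D^\rho$ is a minimal quasi-stationary distribution, with parameter $I(\rho)$.
\end{theorem}

\subsection{Survival and the Yaglom limit as $\eps\to0$}

From now on, $\eps=\rho-v$. For $q>0$, let
\[
\kappa=\sigma^{-2}\big(\sqrt{\eps^2+2\sigma^2q}-\eps\big).
\]
Then $e^{-\kappa x}$ is the Laplace transform at $q$ of the hitting time of $0$ by a Brownian motion with variance $\sigma^2$ and drift $-\eps$, started from $x$.

\begin{theorem}\label{uniform}
There is a constant $C$, depending only on $\gamma$, such that for all $\rho>0$, $q>0$ and $\nu\in\mathfrak P^*$,
\[
\big|\E^\rho_\nu e^{-q\zeta}-e^{-\kappa M(\nu)}\big|\le C\big(|\eps|+\sqrt q\big).
\]
\end{theorem}

Note that the bound does not depend on the number of particles. It yields the analog of Kesten's theorem, with exact asymptotics.

\begin{corollary}\label{kestencor}
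The process dies out almost surely if and only if $\rho\ge v$. For $\nu\in\mathfrak P^*$, the limit $V(\nu)=\lim_{t\to\infty}\E^v_\nu M(\X_t)$ exists and is positive, $V-M$ is bounded, and
\[
\P^v_\nu(\zeta>t)\sim V(\nu)\sqrt{\frac2{\pi\sigma^2t}}\quad(t\to\infty),
\qquad
\P^\rho_\nu(\zeta=\infty)\sim\frac{2V(\nu)}{\sigma^2}(v-\rho)\quad(\rho\uparrow v).
\]
\end{corollary}

We next describe the conditioned population. Let $\chi(\nu)$ be the empirical distribution of the points $x/M(\nu)$, where $x$ ranges over the atoms of $\nu$.

\begin{theorem}\label{shape}
\textup{(i)} Let $G$ have density $ye^{-y}$ on $(0,\infty)$, and let $T$ be the hitting time of $0$ by a standard Brownian motion with drift $-1$ started from $G$. Under $\P^\rho_{\D^\rho}$, as $\eps\downarrow0$,
\[
\big(\eps^2\zeta,\ \eps N(\X_0),\ \eps M(\X_0)\big)\Rightarrow\sigma^2\Big(T,\ \frac2\gamma G,\ G\Big),
\]
and $\chi(\X_0)$ converges in probability to the uniform law on $[0,1]$.

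\textup{(ii)} Let $G'$ have density $ye^{-y^2/2}$ on $(0,\infty)$. Under $\P^v_\nu(\,\cdot\mid\zeta>t)$, as $t\to\infty$,
\[
t^{-1/2}\big(N(\X_t),\ M(\X_t)\big)\Rightarrow\sigma\Big(\frac2\gamma G',\ G'\Big),
\]
and $\chi(\X_t)$ converges in probability to the uniform law on $[0,1]$.
\end{theorem}

The following table compares orders of magnitude in the two models. In each column, $\eps$ is measured from the corresponding critical drift.
\begin{center}
\begin{tabular}{l|c|c}
 & $\gamma=0$ & every $\gamma>0$\\ \hline
$\P(\zeta=\infty)$ as $\eps\uparrow0$ & $e^{-\Theta(|\eps|^{-1/2})}$ & $|\eps|$\\
$\P(\zeta>t)$ at $\eps=0$ & $e^{-\Theta(t^{1/3})}$ & $t^{-1/2}$\\
$\zeta$ under the Yaglom limit & $\eps^{-1}$ & $\eps^{-2}$\\
$M$ under the Yaglom limit & $\eps^{-1/3}$ & $\eps^{-1}$\\
$N$ under the Yaglom limit & $e^{\Theta(\eps^{-1/3})}$ & $\eps^{-1}$
\end{tabular}
\end{center}
The reason for the change is that competition leaves a bounded number of particles near the front, which then moves like a random walk. We do not study the crossover between the two columns as $\gamma\downarrow0$, or the uniqueness of the minimal quasi-stationary distribution.

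The main difficulty is to justify the random walk picture when $\rho>v$. Survival is then exponentially unlikely, so estimates for the typical front do not suffice, and the spine decomposition of \cite{blms} is unavailable. We instead run the process backward in time, which gives an interface of finite width. We show that this interface regenerates at times with exponential tails under \emph{every} positive exponential tilt. The key observation is that the tilt is an increasing functional, so by a correlation inequality it can only help to close the holes behind the front. Monotonicity also shows that the interface cannot be pinned at the wall.

The closest earlier results that we know for interacting systems concern quasi-stationarity of \eqref{spde} on the circle \cite{ft23} and of the subcritical contact process \cite{aegr}. Neither involves a moving front. Several of our tools have well-known ancestors. Regeneration of a front goes back to Kuczek \cite{kuczek}, and restart arguments are standard in oriented percolation \cite{durrett}. Proposition \ref{gap} is a mass gap in the sense of Ornstein--Zernike theory \cite{ci02}; see \cite{iovw} for that theory in the presence of a wall. The random kernel of Section \ref{sec:dual} is in the spirit of \cite{lr04,ht05}. Using the law of $\zeta$ to identify the conditioned configuration is an idea from \cite{ms22,blms}.

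The article is organized as follows. Section \ref{sec:dual} constructs the dual interface. Section \ref{sec:renewal} establishes its renewal structure and proves Proposition \ref{front}. Theorem \ref{yaglom} is proved in Section \ref{sec:yaglom}, and the remaining results in Section \ref{sec:near}. The letters $c,C$ denote positive constants that may change from line to line. We refer to the interval $[j,j+1)$, for an integer $j$, as \emph{cell} $j$.

\section{The dual interface}\label{sec:dual}

\subsection{Paths of the free system}

Start the free system from finitely many points. A \emph{path} is a trajectory that begins at an initial particle, follows one of the two children at each split, and follows the merged particle at each merger. The system is \emph{consistent}: the paths issued from some of the initial particles have the same law as if the others were absent, because a merger with an outside particle does not affect them. Call a path $\pi$ \emph{admissible} if it stays above the \emph{wall} $s\mapsto\rho s$. For the same reason, the endpoints at time $t$ of the admissible paths, shifted by $-\rho t$, form a version of $\X_t$.

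Deleting one of the two particles at each merger embeds the system in a branching Brownian motion. Hence displacements in unit time have Gaussian tails, and the configuration at a positive time has an absolutely continuous law. There are finitely many paths up to time $t$, and one chosen by tossing fair coins at the splits is a Brownian motion. So almost sure properties of Brownian motion hold for all paths.

For $t>0$, the map $\nu\mapsto\P^\rho_\nu(\X_t\in\cdot)$ is continuous in total variation. Indeed, over a short initial time, splits, mergers and absorptions are unlikely, and Gaussian laws depend continuously on their means.

Our first lemma is a form of coming down from infinity. Much finer results without branching appear in \cite{ht05,bms}.

\begin{lemma}\label{cdi}
The following bounds hold uniformly over finite initial configurations.

\textup{(a)} For $0<t\le1$, the expected number of particles in a cell at time $t$ is at most $C/t$.

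\textup{(b)} The probability that a path starting in $(-\infty,0]$ exceeds $b>0$ before time $1$ is at most $Ce^{-cb^2}$.
\end{lemma}

\begin{proof}
(a) Let $\varphi(x)=1/\cosh(x-j)$, and let $m(t)$ be the expected sum of $\varphi$ over the particles. Since $\varphi''\le\varphi$, we have $m(t+s)\le e^{3s/2}m(t)$.

At time $t$, cut $\R$ into intervals of length $h$ and pair the particles within each interval. The unpaired particles have total weight at most $C/h$. By Brownian scaling, an isolated pair has probability at least $ch$ of merging within time $h^2$, with no split and no displacement larger than $1$. By consistency, the expected weight is subadditive over groups of particles. Thus, for small $h$,
\[
m(t+h^2)\le e^{3h^2/2}m(t)-ch\big(m(t)-C/h\big)\le(1-c'h)\,m(t)+C'.
\]
With $C''=C'/c'$, it follows that $m$ falls from at most $4C''/h$ to at most $2C''/h$ in time $O(h)$. Start with $h$ very small, and double it until it reaches a small multiple of $t$. This gives $m(t)\le C/t$.

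(b) Let $b\ge1$ and $b_i=b2^{-i/4}$. By H\"older continuity, a path starting in $(-\infty,0]$ stays below $b_i$ on $[0,2^{-i}]$ for all large $i$. If it exceeds $b$, there is therefore $i\ge1$ such that it is at most $b_i$ at time $2^{-i}$ and exceeds $b_{i-1}$ before time $2^{-i+1}$. By (a) and Gaussian bounds, such a path exists with probability at most $C2^i\exp(-cb^22^{i/2})$. Sum over $i$.
\end{proof}

\begin{lemma}\label{fkg}
Split the initial particles into two groups $A$ and $B$. At time $t$, mark each particle independently with a probability depending on its position. Let $\xi_i$ be the indicator that some path from particle $i$ ends at a marked particle. Then increasing functions $F((\xi_i)_{i\in A})$ and $G((\xi_i)_{i\in B})$ are positively correlated. The same holds if only admissible paths are counted.
\end{lemma}

\begin{proof}
Let system $j$ ignore the first $j$ rings of the merger clocks between a descendant of $A$ and a descendant of $B$, and obey all other rings. System $0$ is the true one. As $j\to\infty$, the groups become independent. It suffices to show that $\E[FG]$ is nonincreasing in $j$.

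Systems $j$ and $j+1$ agree until ring $j+1$, which involves two particles $a,b$ at the same position. Given the past, $F=F(\xi_a,\xi')$ and $G=G(\xi_b,\xi')$ are increasing functions of the indicators of the current particles, where $\xi'$ refers to those other than $a,b$. By consistency, merging $a$ and $b$ amounts to replacing $\xi_b$ by $\xi_a$. Since $a$ and $b$ are exchangeable, this increases the conditional expectation of $FG$ by
\[
\tfrac12\E\big[(F(\xi_a,\xi')-F(\xi_b,\xi'))(G(\xi_a,\xi')-G(\xi_b,\xi'))\big]\ge0.\qedhere
\]
\end{proof}

\begin{lemma}\label{steer}
There is an integer $A_0$ such that for $x,z\in\R$ and integers $t\ge A_0|x-z|\vee1$, some random path $\pi$ from $x$ satisfies, for all $b\ge0$,
\[
\P(|\pi(t)-z|>b)\le Ce^{-cb},\qquad \P\Big(\min_{[0,t]}\pi\le(x\wedge z)-b\Big)\le Cte^{-cb}.
\]
\end{lemma}

\begin{proof}
Follow the right-most descendant of $\pi(k)$ at time $k+1$ if $\pi(k)<z$, and the left-most one otherwise. The steps are independent copies of $R_1$, directed toward $z$. We have $\E R_1>0$, since $R_1$ is at least the endpoint of a randomly chosen path and sometimes larger. So for small $c$, both $Y_k=|\pi(k)-z|$ and $Y_k=((x\wedge z)-\pi(k))_+$ satisfy $\E e^{cY_{k+1}}\le e^{-c'}\E e^{cY_k}+C$. The lemma follows, as displacements within a step have Gaussian tails.
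\end{proof}

\subsection{Construction of the dual chain}

Let $x_1,x_2,\dots$ be independent with a common positive density, and let $\Gamma_i$ be the finite set of paths on $[0,1]$ issued from $x_i$. By consistency, $(x_i,\Gamma_i)_{i\ge1}$ is a well-defined exchangeable sequence. De Finetti's theorem gives a random probability kernel $K(x,d\Gamma)$, defined for almost every $x$, with the following property. For almost every $(x_1,\dots,x_m)$, the measure $\E[K(x_1,\cdot)\otimes\dots\otimes K(x_m,\cdot)]$ is the joint law of the paths from these points. These moments determine the law of $K$, which is therefore translation invariant. Statements about all paths of $K$, and about values of functions, are understood up to null sets.

By Lemma \ref{cdi}(a), the set $\Xi$ of all endpoints of $\Gamma_1,\Gamma_2,\dots$ is locally finite. Given $K$, the $\Gamma_i$ are i.i.d., so the conditional intensity of the endpoints of $\Gamma_1$ is purely atomic, and $\Xi$ is its set of atoms. Thus $\Xi$ is a stationary point process, determined by $K$, with finite intensity $\lambda$. Let $D_j$ be the largest displacement of a path starting in cell $j$. Then
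\begin{equation}\label{basic}
\P(D_j>b)\le Ce^{-cb^2},\qquad \P(\Xi\cap[0,L]=\emptyset)>0\quad\text{for all }L.
\end{equation}
The first bound follows from Lemma \ref{cdi}(b). For the second, start from any finite configuration. With probability at least $1/2$, the sum of $1/\cosh x$ over the particles at time $1/2$ is at most $C$. A particle at $x$ has no descendant in $[0,L]$ half a unit of time later with probability at least $\exp(-C_L/\cosh x)$. By Lemma \ref{fkg}, we may multiply these lower bounds. The result is uniform in the configuration, which proves \eqref{basic}.

A \emph{slab} consists of $K$ and of independent uniform marks $\omega_y\in[0,1]$, $y\in\Xi$. Given a measurable $u:\R\to[0,1]$, call $y\in\Xi$ \emph{selected} if $\omega_y<u(y-\rho)$. Define
\begin{align*}
\Phi u(x)&=K\big(x,\{\Gamma:\text{some path of $\Gamma$ ends at a selected point}\}\big),\\
\Phi^+u(x)&=K\big(x,\{\Gamma:\text{some admissible path of $\Gamma$ ends at a selected point}\}\big).
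\end{align*}
Both maps are increasing in $u$, and $\Phi^+\le\Phi$. Iterating them with independent slabs gives the \emph{free chain} and the \emph{absorbed chain} $(u_n)$, with laws $\PP_u$ and $\PP^+_u$ and filtration $(\F_n)$. The absorbed chain always starts from a function vanishing on $(-\infty,0)$.

By the definition of $K$ and induction, for almost every $\nu=\sum_i\delta_{x_i}$,
\begin{equation}\label{duality}
\EE^+_f\prod_i\big(1-u_n(x_i)\big)=\E^\rho_\nu\prod_{y\in\X_n}\big(1-f(y)\big),
\end{equation}
and similarly for the free chain, without absorption. Also, for $t>0$,
\begin{equation}\label{maximal}
\text{given $\zeta>t$, the configuration $\X_{t+1}$ is stochastically contained in $\Xi-\rho$.}
\end{equation}

Let $\ell(u)=\operatorname{ess\,inf}\{u>0\}$ and $r(u)=\operatorname{ess\,sup}\{u<1\}$. We call $u$ an \emph{interface} if both are finite. With $H_a=\1_{(a,\infty)}$, we then have $H_{r(u)}\le u\le H_{\ell(u)}$. Write $\ell_n$ and $r_n$ for the edges of $u_n$, and $W_n=r_n-\ell_n$ for its width.

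It is often convenient to remove the drift. In the \emph{fixed frame}, we set $\tu_n(x)=u_n(x+\rho n)$, $\tl_n=\ell_n-\rho n$ and $\tr_n=r_n-\rho n$, and shift the slabs accordingly. In this frame the free chain does not depend on $\rho$, and the wall stays below $-\rho k$ in all slabs after step $k$. Call a level $a$ \emph{safe at time $k$} if there is no wall or if $a\ge-\rho k$. Every level $a\ge\tl_k$ is safe at time $k$.

Let $J_{k+1}$ be the infimum of the $b>0$ with the following two properties in slab $k+1$, in the fixed frame. Every path ending above $\tl_k$ stays above $\tl_k-b$, and every path starting above $\tr_k+b$ stays above $\tr_k$. By \eqref{basic}, $J_{k+1}$ has uniformly Gaussian tails given $\F_k$. For both chains,
\begin{equation}\label{edges}
\tl_k-J_{k+1}\le\tl_{k+1}\le\tr_{k+1}\le\tr_k+J_{k+1}.
\end{equation}
Moreover, the wall has no effect on step $k+1$ if $J_{k+1}<\ell_k$.

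\begin{lemma}\label{tiltfkg}
Let $k\le T\le n$. Start from an interface, use $\Phi$ throughout or $\Phi^+$ throughout for the first $T$ steps, and use $\Phi$ afterward. For every bounded interval $B$ and $\theta\ge0$, the event $\{u_k=1\text{ on }B\}$ is positively correlated with $e^{-\theta\ell_n}$.
\end{lemma}

\begin{proof}
By \eqref{duality} and Lemma \ref{fkg}, the products $\prod_{i\le m}u_k(x_i)$ and $\prod_j(1-u_k(y_j))$ are negatively correlated for almost all choices of points. By duality for the last $n-k$ steps, $\EE[\prod_{j\le m}(1-u_n(x_j'))\mid\F_k]$ is an average of products of the second kind. Average the $x_i$ uniformly over $B$, average the $x'_j$ with a positive density on $(-\infty,a)$, and let $m\to\infty$. We find that $\{u_k=1\text{ on }B\}$ is negatively correlated with $\{\ell_n\ge a\}$. Now integrate over $a$.
\end{proof}

\subsection{Preliminary bounds}

The next three lemmas are stated in the fixed frame and hold for both chains, uniformly in $\rho$. They do not require $u_0$ to be an interface.

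\begin{lemma}\label{fill}
There is an integer $A$ with the following property. Let $a$ be safe at time $k$, let $1\le b\le d$, and suppose that $\tu_k=1$ on $[z-b,z+b]\subset[a,\infty)$. For every interval $B\subset[a+b,\infty)\cap[z-d,z+d]$ and every integer $t\ge Ad$,
\[
\PP(\tu_{k+t}\not\equiv1\text{ on }B\mid\F_k)\le Ct^2e^{-cb}.
\]
\end{lemma}

\begin{proof}
Take $A=2A_0+1$, and let $B'$ be the $b/2$-neighborhood of $B$. By duality and Lemma \ref{steer}, $\EE[1-\tu_{k+t-1}(x)\mid\F_k]\le Cte^{-cb}$ on $B'$. So the expected number of unselected points of $\Xi\cap B'$ at the last step is at most $Ct^2e^{-cb}$. By \eqref{basic}, the probability that a path from $B$ leaves $B'$ during that step is at most $Cte^{-cb^2}$. If neither happens, then $\tu_{k+t}=1$ on $B$.
\end{proof}

Given $\eta\in(0,1)$, call cell $j$ \emph{heavy} at time $k$ if $\int_j^{j+1}\tu_k\ge\eta$, and \emph{light} otherwise.

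\begin{lemma}\label{seed}
For all sufficiently large $b$ and all $\eta\in(0,1)$, there is $p>0$ such that if cell $j$ is heavy at time $k$, then
\[
\PP\big(\tu_{k+1}=1\text{ on }[j+1+b,j+1+3b]\mid\F_k\big)\ge p.
\]
\end{lemma}

\begin{proof}
Choose $a$ with $\int_j^a\tu_k=\eta/2$. Then $a$ is safe and $\int_{a+\eta/4}^{j+1}\tu_k\ge\eta/4$. Start $m$ particles in the interval of the statement. By Lemma \ref{cdi}, with probability at least $1/2$, all paths stay in $[j+2,j+5b]$ until time $1/2$, and at most $Cb$ particles remain at that time.

Consider the event that these particles then do not split, stay above $a$, and merge into one by time $1$. On this event, the final position has a density bounded below on $[a+\eta/4,j+1]$, by a constant depending only on $b$ and $\eta$. Hence $\EE[\prod_{i\le m}\tu_{k+1}(x_i)\mid\F_k]\ge p$, uniformly in $m$. Average over the $x_i$ and let $m\to\infty$.
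\end{proof}

A \emph{trail} is a sequence of cells $j_0,\dots,j_T$ such that for each $k<T$, cell $j_k$ contains a selected point of slab $k+1$, and $|j_k-j_{k+1}|\le D_{j_{k+1}}+1$ in that slab. Its \emph{energy} is $\sum_k(j_{k+1}-j_k)^2$. Following paths backward through the slabs shows that if $\tu_T\not\equiv0$ on cell $j$, then some trail has $j_T=j$ and $u_0\not\equiv0$ on cell $j_0$.

\begin{lemma}\label{trail}
Fix either $j_0$ or $j_T$. The probability that some trail has energy above $E$ is at most $C^Te^{-cE}$. The probability that some trail is in a light cell at $m$ or more times $k<T$ is at most $C^T(\lambda\eta)^{m/2}$. Here $C$ does not depend on $\eta$.
\end{lemma}

\begin{proof}
By \eqref{basic} and independence of the slabs, a given sequence is a trail with probability at most $\prod_kCe^{-c(j_{k+1}-j_k)^2}$. Summing proves the first claim. Given $\F_k$, a light cell contains a selected point with probability at most $\lambda\eta$. So a given sequence is a trail with at least $m$ light times with probability at most $2^T(\lambda\eta)^m$. Take the geometric mean of the two bounds and sum over sequences.
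\end{proof}

\section{Renewal structure of the interface}\label{sec:renewal}

Fix $\theta_0>0$. We first show that a wide interface narrows, under any tilt $\theta\in[0,\theta_0]$. We then deduce that renewal times have exponential tails.

\subsection{Narrowing under an exponential tilt}

\begin{lemma}\label{narrow}
There are $W_*\ge1$ and $c_1>0$ such that the following holds for all $\theta\in[0,\theta_0]$ and $W\ge W_*$. Let $u_0$ be an interface of width at most $W$. Let $T\in[2AW,4AW]$ and $n\ge T$ be integers. Run the chain as in Lemma \ref{tiltfkg}, and let $\Q$ be the probability measure proportional to $e^{-\theta\ell_n}\PP$. Then
\[
\Q(W_T>w)\le e^{-c_1w}\qquad\text{for all }w\ge W/2.
\]
\end{lemma}

\begin{proof}
We work in the fixed frame, with the origin moved to $\ell_0$. Then level $0$ is safe at time $0$. The constants below are chosen in order, and $W_*$ is chosen last.

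\emph{Step 1: Discarding very unlikely events.} By monotonicity, $\EE[e^{-\theta\tl_n}\mid\F_T]$ lies between $Ze^{-\theta\tr_T}$ and $Ze^{-\theta\tl_T}$ for a deterministic $Z$. By \eqref{edges} and the Cauchy--Schwarz inequality,
\begin{equation}\label{rn}
\Q(E)\le e^{C_1W}\PP(E)^{1/2}\qquad\text{for }E\in\F_T.
\end{equation}
Since $\PP(\sum_{k\le T}J_k>s)\le e^{CT-s}$, there is $C_2$ such that $\Q(W+\sum_{k\le T}J_k>w/2)\le e^{-w/8}$ for $w\ge C_2W$. It therefore suffices to prove $\Q(W_T>W/2)\le e^{-cW}$, and we may assume that $[\tl_T,\tr_T]\subset[-C_2W,C_2W]$.

By Lemma \ref{trail} and \eqref{rn}, for a large constant $B$, we may also assume that all trails ending in this range have energy at most $BW$. Such a trail needs at least $d^2/(BW)$ steps to cover a distance $d$. Let $b=\lceil\beta W\rceil$, where $\beta>0$ is so small that
\[
13Ab\le\frac W{16B},\qquad 4b+1\le\frac W4.
\]
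Put $m=\lceil b^2/(BW)\rceil$, which is of order $W$. Choose $\eta$ so small that we may assume, again by Lemma \ref{trail} and \eqref{rn}, that all these trails have fewer than $m$ light times. The discarded events have $\Q$-probability at most $e^{-cW}$.

If $W_T>W/2$, there are a cell $y$ on which $\tu_T\not\equiv1$, and a trail with $j_0\ge0$ and $j_T\le y+1-W/2$. There are $O(W)$ possible values of $y$, so we fix one.

\emph{Step 2: The case $y\ge b$.} Apply Lemma \ref{fill} at time $0$, with $a=0$, $z=(y\vee W)+b$ and $d=2W$. It gives $\PP(\tu_T\not\equiv1\text{ on cell }y)\le CT^2e^{-cb}$. By Lemma \ref{tiltfkg}, the same bound holds under $\Q$.

\emph{Step 3: The case $y<b$.} Now the trail crosses the window of cells $\{y-4b,\dots,y-b-1\}$. It spends at least $9b^2/(BW)-1\ge2m$ steps there. Each of these steps is at distance at least $W/4$ from $j_T$, so it occurs by time $T-W/(16B)$. Call a time $k\le T-W/(16B)$ \emph{available} if the window contains a heavy cell at time $k$. We have shown that there are at least $m$ available times.

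At the first available time, choose a heavy cell $j$ in the window and put $a=j+1$. This level is safe, and $[y,y+1]\subset[a+b,a+4b]$. Let $b_i=2^ib_0$, for a large integer $b_0$ not depending on $W$. We begin an \emph{attempt}, which proceeds in stages. Stage $0$ takes one step, and stage $i\ge1$ takes $2Ab_i$ steps. Stage $i$ succeeds if $\tu=1$ on $[a+b_i,a+3b_i]$ at its end. If a stage fails, we begin a new attempt at the first available time from then on. The attempt is \emph{complete} when the first stage with $b_i\ge b$ succeeds.

By the Markov property and Lemma \ref{tiltfkg}, the conditional probability that a stage succeeds is at least as large under $\Q$ as under $\PP$. So by Lemmas \ref{seed} and \ref{fill}, stage $0$ succeeds with conditional probability at least $p$, and stage $i\ge1$ fails with conditional probability at most $e^{-2c_2b_i}$. We take $b_0$ so large that $\sum_{i\ge1}e^{-c_2b_i}\le1/4$. Stage $i$ ends at most $1+4Ab_i$ steps after the attempt begins. Hence, for small $\alpha>0$, the duration $L$ of an attempt satisfies
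\[
\EE_\Q[e^{\alpha L};\text{ the attempt fails}\mid\text{past}]\le e^\alpha(1-3p/4)\le1-p/2.
\]
Summing over the number of attempts, failed attempts take a total of at least $m$ steps with $\Q$-probability at most $(2/p)e^{-\alpha m}$.

If there are $m$ available times and this event does not occur, then some attempt is completed. It takes at most $9Ab$ steps, which leaves at least $4Ab$ steps before time $T$. Apply Lemma \ref{fill} with $z=a+2b_i$ and $d=4b$, together with Lemma \ref{tiltfkg}. It shows that $\tu_T=1$ on cell $y$, except with conditional $\Q$-probability $CT^2e^{-cb}$. Since $m$ and $b$ are of order $W$, the proof is complete.
\end{proof}

\subsection{Renewal times}

Enlarge $W_*$ so that $W_*\ge16/c_1$. Attach to slab $k+1$ an independent uniform variable $U_k\in[0,2]$, and put $X=\ell_k-U_k$. We call $k$ a \emph{renewal at position $X$} if
\[
W_k\le W_*,\qquad U_k\le1,\qquad (\Xi-\rho)\cap[X,X+W_*+1]=\emptyset\ \text{ in slab }k+1.
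\]
Given $\F_k$ and $W_k\le W_*$, this has a constant probability $p_1$, which is positive by \eqref{basic}. At a renewal, the selected points are the same as they would be for $H_{X+1}$. So given a renewal at position $x$, the future is independent of the past. It is the chain started from $H_{x+1}$, with its first slab conditioned on the above void event. We denote its law by $\hP_x$ or $\hP^+_x$.

Let $T_0<T_1<\dots$ be the renewals and $X_0,X_1,\dots$ their positions. For the absorbed chain, $X_k\ge-1$. Under $\hP_x$ and $\hP^+_x$ we have $T_0=0$, and we write $\tau=T_1$. Let
\[
\Sigma_n=1+\sum_{k\le n}(J_k+\rho+1),\qquad\Sigma=\Sigma_\tau.
\]
By \eqref{edges}, $\Sigma$ bounds $\tau$, as well as the distance from $x$ to $X_1$ and to both edges during the cycle. When driven by the same slabs,
\begin{equation}\label{agree}
\text{the free and absorbed cycles from $x$ coincide if either has $\Sigma<x$.}
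\end{equation}

Let $Z_n=\EE_{H_0}e^{-\theta\tl_n}$. Monotonicity and \eqref{edges} give $Z_{m+n}\le Z_mZ_n$ and $cZ_n\le Z_{n+1}\le CZ_n$. For now, we define $\Lambda(\theta)$ as $\lim n^{-1}\log Z_n$.

\begin{proposition}\label{gap}
Let $\theta\in[0,\theta_0]$. There are $c,C>0$, uniform for $\rho$ in bounded sets, such that for all interfaces $u$, all $x$ and all $n$,
\begin{align*}
\EE_u\big[e^{-\theta(\tl_n-\ell_0)+c\Sigma_n};\,T_0\ge n\big]&\le Ce^{CW_0}e^{(\Lambda(\theta)-c)n},\\
\hE_x\big[e^{-\theta(\tl_n-x)+c\Sigma_n};\,\tau\ge n\big]&\le Ce^{(\Lambda(\theta)-c)n}.
\end{align*}
The same bounds hold for the absorbed chain.
\end{proposition}

\begin{proof}
We treat both chains at once. For $k\le n$, let $G_k$ be the conditional expectation of $e^{-\theta\tl_n}$ given $\F_k$, if the chain is continued freely after time $k$. Since $\Phi^+\le\Phi$, this is a supermartingale. Also,
\begin{equation}\label{sandwich}
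Z_{n-k}e^{-\theta\tr_k}\le G_k\le Z_{n-k}e^{-\theta\tl_k}.
\end{equation}
Let $k_0=0$. Put $k_{i+1}=k_i+1$ if $W_{k_i}\le W_*$, and $k_{i+1}=k_i+\lceil2AW_{k_i}\rceil$ otherwise. For small $\alpha>0$, let $s=16A\alpha$ and
\[
Y_i=G_{k_i}\exp(\alpha k_i+sW_{k_i})\,\1_{\{k_i\le n,\ T_0\ge k_i\}}.
\]
We claim that $\EE[Y_{i+1}\mid\F_{k_i}]\le(1-c)Y_i$. We may assume that $k_{i+1}\le n$.

Suppose first that $W=W_{k_i}>W_*$. For $s\le c_1/2$, Lemma \ref{narrow} gives $\EE_\Q e^{sW_T}\le e^{sW/2}(1+2s/c_1)$. So the conditional expectation of $Y_{i+1}$ is at most $Y_i$ times
\[
e^{4A\alpha W-sW/2}(1+2s/c_1)\le e^{-2A\alpha W}.
\]
Now suppose that $W_k\le W_*$, where $k=k_i$. By \eqref{sandwich} and \eqref{edges},
\[
ce^{-\theta J_{k+1}}\le G_{k+1}/G_k\le Ce^{\theta J_{k+1}}.
\]
With conditional probability at least $p_1/2$, time $k$ is a renewal and $J_{k+1}\le C$. Hence, for some $p_0>0$,
\[
\EE[G_{k+1};\ k\text{ is not a renewal}\mid\F_k]\le(1-p_0)G_k.
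\]
Since $W_{k+1}\le W_*+2J_{k+1}$, inserting the factor $e^{\alpha+sW_{k+1}}$ changes the left side by $O(\alpha)G_k$. The claim follows for small $\alpha$.

If $k_i\le n<k_{i+1}$, then $\alpha n\le\alpha k_i+sW_{k_i}$. Therefore
\[
e^{\alpha n}\EE[e^{-\theta\tl_n};\,T_0\ge n]\le\sum_i\EE Y_i\le Ce^{sW_0}e^{-\theta\ell_0}Z_n.
\]
On the other hand, $\EE e^{-\theta(\tl_n-\ell_0)+\Sigma_n}\le e^{C(n+1)}$. H\"older's inequality now gives the first bound. For the second, apply the first at time $1$, noting that $J_1$ still has Gaussian tails after the conditioning.
\end{proof}

Under $\hP_x$, let $\Delta=x+\rho\tau-X_1$. The law of $(\tau,\Delta)$ depends on neither $x$ nor $\rho$. We record two of its properties.

First, $\Delta$ is the sum of a variable and of $U_\tau$, and $U_\tau$ is uniform on $[0,1]$ and independent of that variable and of $\tau$.

Second, $\tau$ takes two consecutive values with positive probability. Indeed, apply Lemma \ref{narrow} repeatedly with $\theta=0$, halving $W$ each time, and use two consecutive values of $T$ in the last application. This gives two consecutive times at each of which the width is at most $W_*$ with positive probability. Earlier renewals are excluded by requiring $U_k>1$.

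\begin{proof}[Proof of Proposition \ref{front}]
For $n\ge1$, let
\[
z_n=\hE_0e^{-\theta\tl_n},\qquad a_n=\hE_0[e^{\theta\Delta};\tau=n],\qquad b_n=\hE_0[e^{-\theta\tl_n};\tau\ge n].
\]
Then $z_n=b_n+\sum_{k<n}a_kz_{n-k}$, and $cZ_n\le z_n\le CZ_n$ by monotonicity. So $\sum z_ns^n$ has radius of convergence $e^{-\Lambda(\theta)}$. By Proposition \ref{gap}, the series of $(a_n)$ and $(b_n)$ have larger radii. This forces
\begin{equation}\label{cramer}
\hE_0\,e^{\theta\Delta-\Lambda(\theta)\tau}=1.
\end{equation}
Under the probability law defined by the weight in \eqref{cramer}, the variable $\Sigma$ has an exponential moment. Write $\E_\theta$ for expectation under this law. The implicit function theorem shows that $\Lambda$ is analytic, with
\begin{equation}\label{derivs}
\Lambda'(\theta)=\frac{\E_\theta\Delta}{\E_\theta\tau},\qquad
\Lambda''(\theta)=\frac{\E_\theta(\Delta-\Lambda'(\theta)\tau)^2}{\E_\theta\tau}>0.
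\end{equation}
By the renewal theorem, $e^{-\Lambda(\theta)n}z_n$ has a limit $z_\infty>0$, and for every interface $u$,
\begin{equation}\label{Psi}
\Psi(u)=\lim_{n\to\infty}e^{-\Lambda(\theta)n}\,\EE_ue^{-\theta\tl_n}\quad\text{exists in }(0,\infty).
\end{equation}
Restricting to the event that $n$ is a renewal, we also get $\EE_{H_0}e^{-\theta\tr_n}\ge ce^{\Lambda(\theta)n}$.

By duality, $\P(R_n>a)=\EE_{H_0}\tu_n(-a)$ for almost every $a$. So $R_n$ lies stochastically between $-\tr_n$ and $-\tl_n$. This identifies $\Lambda$ with the limit in the proposition, because $\E e^{\theta R_t}$ is nondecreasing in $t$. The central limit theorem for renewal--reward processes applies to both edges, and hence to $R_n$.

Comparison with a single path gives $\Lambda(\theta)\ge\theta^2/2$. Following right-most descendants gives $\Lambda(\theta)\ge\theta\E R_1$, so $v>0$. Finally, by consistency, $e^{\Lambda(\theta)}$ is at most the expected sum of $e^{\theta x}$ over the particles at time $1$. Because of mergers, this is strictly less than $e^{1+\theta^2/2}$. Thus $v\le\Lambda(\sqrt2)/\sqrt2<\sqrt2$.
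\end{proof}

\section{Construction of the Yaglom limit}\label{sec:yaglom}

Fix $\rho>v$. Let $\theta>0$ solve $\Lambda'(\theta)=\rho$, so that $I=I(\rho)=\theta\rho-\Lambda(\theta)$, and take $\theta_0\ge\theta$. We compare the tilted renewal positions of the absorbed chain with a centered random walk killed at $0$.

\subsection{Comparison with a killed random walk}

For $n\ge1$ and $x\ge-1$, define
\[
\ms p_n(x,dy)=e^{In-\theta(y-x)}\,\hP^+_x(\tau=n,\,X_1\in dy).
\]
Define $\ms q_n$ in the same way from the free chain. By \eqref{cramer} and \eqref{derivs}, $\ms q$ is the step law of a random walk in time and space, whose spatial component is centered. Let $\ms q^+$ be its restriction to $x,y>0$. Let $\ms p^0$ be the contribution of the event $\{\Sigma<x\}$, which by \eqref{agree} is the same for $\ms p$ and $\ms q^+$. Put
\[
\ms e=\ms p-\ms p^0,\qquad \ms d=\ms p-\ms q^+.
\]
We write $*$ for composition of kernels with convolution in time, and $\bar{\ms a}=\sum_n\ms a_n$. Let $\ms G=\sum_{k\ge0}\ms p^{*k}$, and define $\ms g$ and $\ms g^0$ similarly from $\ms q^+$ and $\ms p^0$. The following estimate is of a classical type (compare \cite{iglehart}), and we defer its proof to Section \ref{sec:rw}.

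\begin{lemma}\label{rw}
There are $c_0>0$ and nondecreasing functions $U^\pm:(0,\infty)\to[1,\infty)$ with the following properties. For $n\ge1$, the kernel $\ms g_n$ has a density, and for every $c>0$ there is $C$ with
\[
\ms g_n(x,y)\le Cn^{-3/2}e^{c(x+y)},\qquad\int\bar{\ms g}(x,dy)e^{-cy}\le C.
\]
For distinct $x,y>0$, we have $n^{3/2}\ms g_n(x,y)\to c_0U^-(x)U^+(y)$.
\end{lemma}

Set $U^\pm=0$ on $[-1,0]$. Fix a small $c\in(0,\theta)$. Let $L_+$ and $L_-$ be the spaces of measurable functions on $[-1,\infty)$ bounded by multiples of $e^{cx}$ and of $e^{-2cx}$, with the weighted supremum norms. By Proposition \ref{gap}, each of the kernels $\ms a=\ms e$, $|\ms d|$, $\ms q^+-\ms p^0$ satisfies
\begin{equation}\label{local}
\int\ms a_n(x,dy)e^{cy}\le Ce^{-cn-2cx},
\end{equation}
because it only involves cycles with $\Sigma\ge x$.

The next lemma rules out pinning at the wall.

\begin{lemma}\label{defect}
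The kernel $\bar{\ms p}$ is sub-Markov. For each $x_0$ there is $j$ with $\sup_{x\le x_0}\bar{\ms p}^{\,j}1(x)<1$.
\end{lemma}

\begin{proof}
Starting from a renewal at $x$, drive three chains with the same slabs. The first is absorbed for $T_j$ steps and then free. The second is absorbed for $j$ steps and then free. The third is always free. Since $T_j\ge j$, these chains are in increasing order. Compute $e^{In}\EE e^{-\theta\ell_n}$ for each and let $n\to\infty$, using Fatou's lemma for the first. This gives
\[
z_\infty e^{-\theta x}\,\bar{\ms p}^{\,j}1(x)\le e^{Ij}\hE^+_x\Psi(u_j)\le e^{Ij}\hE_x\Psi(u_j)=z_\infty e^{-\theta x}.
\]
So $\bar{\ms p}$ is sub-Markov. The function $\Psi$ is increasing, with $\Psi(H_a)=e^{-\theta a}\Psi(H_0)$. Hence $\Psi(u_j)\le\Psi(H_0)$ for the absorbed chain, while $\Psi(u_j)\ge e^\theta\Psi(H_0)$ for the free chain if $r_j\le-1$. It follows that for $-1\le x\le x_0$,
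\[
1-\bar{\ms p}^{\,j}1(x)\ge c_j\,\hP_{x_0}(r_j\le-1)
\]
with $c_j>0$. The last probability is positive for some $j$, since the walk $\ms q$ is centered and nondegenerate.
\end{proof}

\begin{proposition}\label{green}
As an operator from $L_-$ to $L_+$, $\ms G_n$ has norm at most $C(1+n)^{-3/2}$. There are a function $\Upsilon\in L_+$ and a bounded linear form $\Theta$ on $L_-$ such that
\[
n^{3/2}\ms G_n\phi(x)\to\Upsilon(x)\Theta(\phi)\qquad\text{for all }\phi\in L_-\text{ and }x\ge-1.
\]
Moreover, $\liminf_n n^{3/2}\ms G_n\1_B(x)>0$ for $x\in B=[L+1,L+2]$, if $L$ is large.
\end{proposition}

\begin{proof}
\emph{Upper bound.} Put $\ms k=\ms g^0*\ms e$, so that $\ms G=\sum_{j\ge0}\ms k^{*j}*\ms g^0$. Since $\ms g^0\le\ms g$, Lemma \ref{rw} and \eqref{local} show that $\int\bar{\ms k}(x,dy)e^{cy}$ is bounded in $x$. Choose $x_0$ with $\bar{\ms k}(x,(x_0,\infty))\le1/2$ for all $x$. Each step of $\bar{\ms k}$ uses at least one step of the sub-Markov kernel $\bar{\ms p}$, so $\bar{\ms k}^j1\le\bar{\ms p}^{\,j}1$. Lemma \ref{defect} then gives $\sup_x\bar{\ms k}^{j+1}1(x)<1$ for some $j$. Consequently, the norm of $\bar{\ms k}^j$ on $L_+$ decays geometrically.

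Let $\ms g^*(x,dy)=\delta_x(dy)+e^{c(x+y)}dy$ and $\ms k^*=\ms g^*\sum_i(1+i)^{3/2}\ms e_i$. Then $\ms g^*$ is bounded from $L_-$ to $L_+$, and $\ms k^*$ is bounded on $L_+$. Also,
\[
\ms g^0_n\le C(1+n)^{-3/2}\ms g^*,\qquad\ms k_n\le C(1+n)^{-3/2}\ms k^*.
\]
In $(\ms k^{*j}*\ms g^0)_n$, one of the $j+1$ factors has duration at least $n/(j+1)$. Hence this kernel is at most
\[
C(j+1)^{3/2}(1+n)^{-3/2}\Big(\bar{\ms k}^j\ms g^*+\sum_{i=1}^j\bar{\ms k}^{i-1}\ms k^*\bar{\ms k}^{j-i}\bar{\ms g}\Big).
\]
Summing over $j$ proves the first claim.

\emph{Convergence.} Expand $\ms G_n$ into words in $\ms q^+$ and $\ms d$. Let $m=\lfloor n/2\rfloor$. The letter covering the time interval $[m,m+1]$ either is a $\ms d$, or lies in a maximal run of letters $\ms q^+$. With $\ms A=\mathrm{Id}+\ms G*\ms d$ and $\ms B=\mathrm{Id}+\ms d*\ms G$, this gives
\[
\ms G_n=\sum_{0\le i\le m<j\le n}\big(\ms A_i\,\ms g_{j-i}\,\ms B_{n-j}+\ms G_i\,\ms d_{j-i}\,\ms G_{n-j}\big).
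\]
The terms of the second kind sum to $O(n^{-3})$. The norms of $\ms A_i$ on $L_+$ and of $\ms B_i$ on $L_-$ are $O((1+i)^{-3/2})$. So the terms of the first kind with $i>l$ or $n-j>l$ sum to $O(l^{-1/2}n^{-3/2})$. Lemma \ref{rw} and dominated convergence apply to the remaining terms. We obtain the limit with
\[
\Upsilon=\bar{\ms A}U^-,\qquad\Theta(\phi)=c_0\int U^+(y)\,\bar{\ms B}\phi(y)\,dy.
\]

\emph{Lower bound.} Let $\ms g^L$ be the translate of $\ms g$ that corresponds to killing on $(-\infty,L]$. Decomposing at the first step not taken from $\ms p^0$ gives
\[
\ms G\ge\ms g^0\ge\ms g^L-\ms g^L*(\ms q^+-\ms p^0)*\ms g^L.
\]
Apply this to $\1_B$ at $x\in B$. By Lemma \ref{rw}, the first term is at least $(c_0+o(1))n^{-3/2}$. By Lemma \ref{rw} and \eqref{local}, the second is at most $Ce^{-cL}n^{-3/2}$.
\end{proof}

\subsection{Proof of Theorem \ref{yaglom}}

Fix $\nu\in\mathfrak P^*$ and $s\ge1$, and let $F(u)=\E^\rho_\nu[1-\prod_{y\in\X_s}(1-u(y))]$. Gaussian bounds give $F(u)\le Ce^{-(\theta+1)\ell(u)}$. Let $f$ be an interface vanishing on $(-\infty,0)$. As $\X_s$ has an absolutely continuous law, \eqref{duality} gives
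\[
\E^\rho_\nu\Big[1-\prod_{y\in\X_{n+s}}(1-f(y))\Big]=\EE^+_fF(u_n).
\]
Define, for $i\ge0$ and $m\ge1$,
\[
\alpha_i(dx)=e^{Ii-\theta x}\,\PP^+_f(T_0=i,X_0\in dx),\qquad
\phi_m(y)=e^{Im+\theta y}\,\hE^+_y[F(u_m);\tau\ge m].
\]
By Proposition \ref{gap}, $\int e^{cx}\alpha_i(dx)\le C_fe^{-ci}$, and we may take $C_f=Ce^{-(\theta-c)L}$ when $f=H_L$. Since $\ell_m\ge(y-\Sigma_m)_+$, the same proposition gives $\phi_m(y)\le Ce^{-cm-2cy}$.

Decomposing at the first and last renewals before time $n$, we get
\[
e^{In}\EE^+_fF(u_n)=O(e^{-cn})+\sum_{i+j+m=n}\alpha_i\ms G_j\phi_m.
\]
By Proposition \ref{green} and dominated convergence,
\begin{equation}\label{product}
n^{3/2}e^{In}\,\E^\rho_\nu\Big[1-\prod_{y\in\X_{n+s}}(1-f(y))\Big]\to\hat h(f)\,\Theta(\bar\phi),
\qquad\hat h(f)=\int\Upsilon\,d\bar\alpha.
\end{equation}
Here $\hat h(f)$ does not depend on $(\nu,s)$, and $\Theta(\bar\phi)$ does not depend on $f$.

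For $f=H_0$, the expectation in \eqref{product} is $\P^\rho_\nu(\zeta>n+s)$, and we claim that the limit is positive. The absorbed chain has $\ell_n$ at least as large as the free chain, for which $\ell_n/n\to\rho-v>0$. Its renewal positions are therefore unbounded. So with positive probability, it has a renewal at some fixed time in an interval $B=[L+1,L+2]$ with $L$ large. By \eqref{edges} and monotonicity of $F$, the function $\phi_1$ is bounded below on $B$. The claim follows from the last part of Proposition \ref{green}.

Let $\mu_t=\P^\rho_\nu(\X_t\in\cdot\mid\zeta>t)$. By \eqref{product}, $\mu_{n+s}(M>L)\to\hat h(H_L)/\hat h(H_0)$, which tends to $0$ as $L\to\infty$. By \eqref{maximal} and \eqref{product}, the intensity of $\mu_{n+s}$ is bounded by a constant multiple of Lebesgue measure. Hence $(\mu_{n+s})_n$ is tight on $\mathfrak P^*$. The products in \eqref{product}, with $1-f$ continuous and compactly supported on $(0,\infty)$, determine a law on $\mathfrak P^*$. So $\mu_{n+s}$ converges weakly to a law $\D^\rho$ that depends on neither $\nu$ nor $s$.

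Let $P_t$ be the semigroup restricted to $\mathfrak P^*$. Since $\nu\mapsto P_t(\nu,\cdot)$ is continuous in total variation, $\mu_{n+s}P_t\to\D^\rho P_t$ in total variation for $t>0$. But $\mu_{n+s}P_t$ is a multiple of $\mu_{n+s+t}$, so $\D^\rho P_t$ is a multiple of $\D^\rho$. The factor is multiplicative and monotone in $t$, and by \eqref{product} it equals $e^{-I}$ at $t=1$. Thus $\D^\rho$ is quasi-stationary with parameter $I$, and $\mu_n\to\D^\rho$ in total variation.

Since $P_t$ is a contraction in total variation, $\mu_nP_t\to e^{-It}\D^\rho$ uniformly for $t\in[0,1]$. This extends both the convergence of $\mu_n$ and the asymptotics of $\P^\rho_\nu(\zeta>n)$ to real times. Finally, for any law $\mathcal E$ on $\mathfrak P^*$, Fatou's lemma gives
\[
\liminf_{t\to\infty}t^{3/2}e^{It}\,\P^\rho_{\mathcal E}(\zeta>t)\ge\int h_\rho\,d\mathcal E>0.
\]
So no quasi-stationary distribution has a parameter larger than $I$. \qed

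\subsection{Random walk calculations}\label{sec:rw}

\begin{proof}[Proof of Lemma \ref{rw}]
Let $(T_k,S_k)$ be the walk with step law $\ms q$ started from $(0,0)$, and let $\mu=\E T_1$. Its steps have exponential moments, $T_1$ has span one, and $S_1$ has an independent summand with a density proportional to an exponential on a unit interval. So the characteristic function of a step is square integrable on $[-\pi,\pi]\times\R$, and has modulus less than one away from the origin.

Let $p_k(n,\cdot)$ be the density of $S_k$ on $\{T_k=n\}$. Fourier inversion gives the local limit theorem
\[
kp_k(n,y)=\varphi\Big(\frac{n-\mu k}{\sqrt k},\frac y{\sqrt k}\Big)+o(1),
\]
uniformly in $n$ and $y$, where $\varphi$ is a nondegenerate Gaussian density. Cut the walk into two halves. Using fourth moments for one half and the uniform density bound for the other gives $kp_k(n,y)\le C\min(1,k^2|n-\mu k|^{-4})$. Therefore $m_n(y)=\sum_kk^{-1}p_k(n,y)$ satisfies
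\begin{equation}\label{llt}
m_n(y)\le Cn^{-3/2},\qquad n^{3/2}m_n(y)\to c_0>0.
\end{equation}

For $y>0$, put $m_n^\pm(y)=m_n(\pm y)$. Let $a_0^\pm=\delta_0$, and for $n\ge1$,
\[
a_n^\pm(dy)=\sum_k\P\big(T_k=n,\ \pm S_i>0\text{ for }1\le i\le k,\ \pm S_k\in dy\big).
\]
The Spitzer--Baxter identity \cite[Section XVIII.3]{feller}, applied to the defective step laws $\E[z^{T_1};S_1\in\cdot]$, states that
\[
a^\pm=\sum_{k\ge0}\frac{(m^\pm)^{*k}}{k!},
\]
with convolution in both variables. Let $U^\pm(y)=\bar a^\pm([0,y])$, which is zero for $y<0$. These are the renewal functions of the ladder heights, so their increments over unit intervals are bounded.

In a $k$-fold convolution, one duration is at least $n/k$. By \eqref{llt},
\[
(m^\pm)^{*k}_n(y)\le k^{5/2}C^kn^{-3/2}e^{cy},\qquad
n^{3/2}(m^\pm)^{*k}_n(y)\to kc_0\,(\bar m^\pm)^{*(k-1)}([0,y]).
\]
Summing over $k$, we get $a_n^\pm(y)\le Cn^{-3/2}e^{cy}$ and $n^{3/2}a_n^\pm(y)\to c_0U^\pm(y)$ for $y>0$.

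Now cut the walk at its minimum and reverse the first part. For $x>0$,
\[
\ms g_n\phi(x)=\sum_{j=0}^n\int_{[0,x)}a_j^-(dw)\int a^+_{n-j}(dw')\,\phi(x-w+w').
\]
The bound on $\bar{\ms g}$ follows from the bounded increments of $U^\pm$. For the density, use the bound on $a^+_{n-j}$ when $j\le n/2$, and the bound on $a^-_j$ otherwise. This gives the stated estimate, and by dominated convergence,
\[
n^{3/2}\ms g_n(x,y)\to c_0\int_{[0,x)}U^+(y-x+w)\,\bar a^-(dw)+c_0\int_{[0,y)}U^-(x-y+w')\,\bar a^+(dw').
\]
The two integrals are the $\bar a^-\otimes\bar a^+$ measures of the two parts into which the line $x-w=y-w'$ cuts $[0,x)\times[0,y)$. For $x\ne y$ this line is a null set, so their sum is $U^-(x)U^+(y)$.
\end{proof}

\section{Properties near the critical drift}\label{sec:near}

We now use the renewal structure with $\theta=0$ and $\rho$ near $v$. By Proposition \ref{gap}, $\Sigma$ has uniformly exponential tails for both chains. Put $\mu=\hE_0\tau$. By \eqref{derivs}, the free step $S=\rho\tau-\Delta$ satisfies
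\begin{equation}\label{moments}
\hE_0S=\mu\eps,\qquad\hE_0S^2=\mu\sigma^2+O(|\eps|).
\end{equation}
By \eqref{agree}, an absorbed cycle from $x$ differs from the free one with probability at most $Ce^{-cx}$.

\subsection{Proof of Theorem \ref{uniform}}

We begin with a bound on the time spent near a given level.

\begin{lemma}\label{occupation}
For small $\delta>0$, $|\eps|\le\delta$, $n=\lceil\delta^{-2}\rceil$ and all $x,y\ge-1$,
\[
\sum_{k<n}\hP^+_x\big(X_k\in[y,y+1]\big)\le C/\delta.
\]
\end{lemma}

\begin{proof}
We have
\begin{equation}\label{drift}
|\hE^+_x(X_1-x)|\le C\delta+Ce^{-cx}.
\end{equation}
So $s_k=(\hE^+_xX_k^2+\delta^{-2})^{1/2}$ satisfies $s_{k+1}\le s_k+C\delta$. This gives $\hE^+_xX_n\le|x|+C/\delta$.

The function $\psi(x)=x+1/(x+2)$ is increasing and convex on $[-1,\infty)$. By convexity, \eqref{moments} and \eqref{drift}, there is $x_0$ such that
\[
\hE^+_x\psi(X_1)-\psi(x)\ge c(x+2)^{-3}-C\delta\qquad\text{for }x\ge x_0.
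\]
The function $\psi\vee\psi(x_0)$ has at least this drift for $x\ge x_0$, and a nonnegative drift for $x<x_0$. Summing its increments gives
\begin{equation}\label{farsum}
\sum_{k<n}\hE^+_x\big[(X_k+2)^{-3};X_k\ge x_0\big]\le C/\delta.
\end{equation}

Next, start from $x\le x_0$ and take a large fixed $n_0$. By comparison with the free chain and the central limit theorem, $\ell_{n_0}\ge n_0^{1/3}$ with probability at least $1/3$, if $\delta\le1/n_0$. With probability at least $5/6$, each of the first $n_0$ cycles has $\Sigma\le n_0^{1/4}$. So with probability at least $1/6$, the chain visits $[x_0,x_0+n_0^{5/4}]$ within $n_0$ cycles. By \eqref{farsum}, the expected number of visits to $[-1,x_0]$ is then at most $C/\delta$. We conclude that
\[
\sum_{k<n}\hE^+_xe^{-cX_k}\le C/\delta.
\]
With \eqref{drift} and a martingale decomposition, this gives $\hE^+_x|X_n-x|\le C/\delta$.

Finally, the convex and $1$-Lipschitz function $x\mapsto(1+(x-y)^2)^{1/2}$ has drift at least $c\1_{[y,y+1]}(x)-C\delta-Ce^{-cx}$. Summing its increments proves the lemma.
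\end{proof}

\begin{proof}[Proof of Theorem \ref{uniform}]
Let $\delta=|\eps|+\sqrt q$, which we may assume is small. Run the absorbed chain from $H_0$, and let
\[
m(dx)=\mu q\sum_{k\ge0}\EE^+_{H_0}[e^{-qT_k};X_k\in dx].
\]
Since $T_k\ge k$, the total mass of $m$ is bounded. Applying Lemma \ref{occupation} to successive blocks of $\lceil\delta^{-2}\rceil$ cycles gives
\begin{equation}\label{mbound}
m([y,y+1])\le C(q+\delta^2)/\delta\le C\delta\qquad\text{for all }y.
\end{equation}

Fix $s>0$. Consider a Brownian motion with variance $\sigma^2$ and drift $\eps$, reflected at $0$ and started from $x\ge0$. Let $q\psi(x)$ be the probability that it lies in $[0,s]$ at an independent exponential time of rate $q$. Then
\[
\tfrac12\sigma^2\psi''+\eps\psi'-q\psi=-\1_{[0,s]},\qquad\psi'(0)=0.
\]
Integrating this equation against $e^{-\kappa x}$ gives $q\psi(0)=1-e^{-\kappa s}$. Differentiating it shows that $-\psi'(x)$ is the resolvent density from $x$ to $s$ of the same Brownian motion killed at $0$. This is at most $(\eps^2+2\sigma^2q)^{-1/2}$. Set $\psi=\psi(0)$ on $(-\infty,0)$. Using the equation, we obtain, uniformly in $s$,
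\[
0\le q\psi\le1,\qquad|\psi'(x)|\le C(\delta^{-1}\wedge|x|),\qquad|\psi''|\le C,\qquad|\psi'''|\le C\delta,
\]
where the last two bounds hold away from $0$ and $s$.

For a free cycle, $(1-e^{-q\tau})\psi(X_1)=q\tau\psi(x)+O(\delta\Sigma^2)$. Also, Taylor's formula gives
\[
\psi(x+S)-\psi(x)=\psi'(x)S+\tfrac12\psi''(x)S^2+O\big(\delta|S|^3+S^2\1_{\{|S|\ge|x|\wedge|x-s|\}}\big).
\]
Replacing the free cycle by the absorbed one changes the expectations by $O(e^{-cx})$. By \eqref{moments},
\[
\hE^+_x[e^{-q\tau}\psi(X_1)]-\psi(x)=-\mu\1_{\{x\le s\}}+O\big(\delta+e^{-c|x|}+e^{-c|x-s|}\big).
\]
Integrate against $m$. By \eqref{mbound}, the error contributes $O(\delta)$. The left side telescopes to
\[
-\mu q\,\EE^+_{H_0}[e^{-qT_0}\psi(X_0)]=-\mu q\psi(0)+O(\delta).
\]
Therefore
\begin{equation}\label{mcdf}
m([-1,s])=1-e^{-\kappa s}+O(\delta).
\end{equation}

Both edges stay within $\Sigma$ of $x$ during a cycle from $x$. So
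\[
\hE^+_x\sum_{j=1}^\tau e^{-qj}\1_{\{\ell_j\le s\}}=\mu\1_{\{x\le s\}}+O\big(q+e^{-c|x|}+e^{-c|x-s|}\big),
\]
and the same holds with the event $\{r_j<s\}$. Summing over cycles and using \eqref{mbound} and \eqref{mcdf}, we find that both
\[
q\sum_ne^{-qn}\PP^+_{H_0}(\ell_n\le s)\qquad\text{and}\qquad q\sum_ne^{-qn}\PP^+_{H_0}(r_n<s)
\]
equal $1-e^{-\kappa s}+O(\delta)$.

By \eqref{duality}, for almost every $\nu$,
\[
\PP^+_{H_0}(r_n<M(\nu))\le\P^\rho_\nu(\zeta>n)\le\PP^+_{H_0}(\ell_n\le M(\nu)).
\]
Since $1-\E^\rho_\nu e^{-q\zeta}=q\sum_ne^{-qn}\P^\rho_\nu(\zeta>n)+O(q)$, the theorem holds for almost every $\nu$. It extends to every $\nu$ because $\P^\rho_\nu(\zeta>n)$ is continuous in $\nu$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{kestencor}]
Taking $\eps=0$ and $q\downarrow0$ in Theorem \ref{uniform} gives $\P^v_\nu(\zeta=\infty)=0$. By monotonicity in $\rho$, extinction is certain for $\rho\ge v$.

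Fix $\nu$ and $t$, and let $\delta=|\eps|+\sqrt q\to0$. Note that $\kappa\le C\delta$. Almost surely, no path touches the wall $s\mapsto vs$ without crossing it. Hence $\P^\rho_\nu(\zeta>t)$ and $\E^\rho_\nu M(\X_t)$ are continuous at $\rho=v$. Applying Theorem \ref{uniform} to $\X_t$ gives
\[
\limsup_{\delta\to0}\ \delta^{-1}\big|1-\E^\rho_\nu e^{-q\zeta}-\kappa\,\E^v_\nu M(\X_t)\big|\le C\,\P^v_\nu(\zeta>t).
\]
The right side tends to $0$ as $t\to\infty$. When $\eps=0$ we have $\kappa=\sqrt2\,\delta/\sigma$, so this shows that $\E^v_\nu M(\X_t)$ converges to a limit $V(\nu)$. It then follows that
\begin{equation}\label{laplace}
1-\E^\rho_\nu e^{-q\zeta}=\kappa V(\nu)+o(\delta).
\end{equation}
Taking $t=0$ shows that $|V-M|\le C$. By Fatou's lemma, $V(\nu)\ge\E^v_\nu V(\X_1)>0$.

For $\eps=0$, equation \eqref{laplace} and Karamata's Tauberian theorem give the asymptotics of $\P^v_\nu(\zeta>t)$. For $\eps<0$, letting $q\downarrow0$ gives $\kappa\to2|\eps|/\sigma^2$, and hence the asymptotics of $\P^\rho_\nu(\zeta=\infty)$. In particular, this probability is positive for $\rho$ just below $v$, and by monotonicity for all $\rho<v$.
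\end{proof}

\subsection{Proof of Theorem \ref{shape}}

The next lemma shows that the region behind the front fills to capacity before the front has moved appreciably.

\begin{lemma}\label{bulk}
Let $\delta\to0$, and let $\rho$ and $\nu$ depend on $\delta$, with $|\eps|\le\delta$ and $\delta M(\nu)\to a\in(0,\infty)$. Let $n=\lceil\delta^{-3/2}\rceil$. Then in $\P^\rho_\nu$-probability, $\delta M(\X_n)\to a$, $\delta N(\X_n)\to2a/\gamma$, and $\chi(\X_n)$ converges to the uniform law on $[0,1]$.
\end{lemma}

\begin{proof}
By continuity in total variation, we may replace $\nu$ by a slight random perturbation with an absolutely continuous law. Then \eqref{duality} applies.

Start the absorbed chain from $H_y$, where $\delta y\to b>0$. By \eqref{moments}, Kolmogorov's inequality and \eqref{agree}, with probability tending to one, both edges stay within $o(1/\delta)$ of $y$ for $n$ steps. By duality,
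\begin{equation}\label{stay}
\delta M(\X_k)\to a\quad\text{in probability, uniformly in }k\le n.
\end{equation}

We next claim that if $\delta y\to b\in(0,a)$, then $\X_n$, shifted by $-y$, converges in law to a Poisson process of intensity $2/\gamma$. Let $f:\R\to[0,1]$ be continuous and compactly supported. Let $(f_k)$ be the free chain from $f$, and let $\mathcal S$ be the event that it never becomes identically zero. Take $\eta$ small. By Lemma \ref{trail} and the Borel--Cantelli lemma, almost surely on $\mathcal S$ there is a heavy cell at infinitely many times. By Lemma \ref{seed}, on $\mathcal S$ and for each $L$, some $f_k$ equals $1$ on an interval of length $2L$.

By duality and the invariance of the Poisson process, $\exp(-\frac2\gamma\int f_k)$ is a bounded martingale. Its limit is $0$ on $\mathcal S$ and $1$ off $\mathcal S$. Therefore
\[
\PP(\mathcal S)=1-\exp\Big(-\frac2\gamma\int f\Big).
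\]
So the claim follows if we show that
\begin{equation}\label{poisson}
\E^\rho_\nu\Big[1-\prod_{x\in\X_n}(1-f(x-y))\Big]\to\PP(\mathcal S).
\end{equation}
By duality, the left side is at most $\PP(f_n\not\equiv0)$, which tends to $\PP(\mathcal S)$.

For the lower bound, note that for any fixed number of steps, the absorbed chain from $f(\cdot-y)$ agrees with the free one with probability tending to one. Stop it when it first equals $1$ on an interval of length $2L$, and apply \eqref{duality} to the remaining steps. It then suffices to prove that, uniformly for $j$ and $z-y$ in bounded sets,
\begin{equation}\label{hit}
\P^\rho_\nu\big(\X_{n-j}([z-L,z+L])>0\big)\ge1-Ce^{-cL}-o(1).
\end{equation}
Let $t=\lfloor(a-b)/(\rho\delta)\rfloor$. By \eqref{stay}, the right-most particle at time $n-j-t$ is at $a/\delta+o(1/\delta)$ with high probability. Remove the drift from that time on. The target interval is then centered at $z+\rho t=a/\delta+o(1/\delta)$, and the wall stays below $(a-b)/\delta$. Lemma \ref{steer} now gives \eqref{hit}, and the claim follows.

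By \eqref{maximal}, the numbers of particles in intervals of a fixed length $L$ are uniformly integrable. The claim therefore gives
\[
\limsup_{\delta\to0}\ \E^\rho_\nu\big|\X_n([y,y+L])-2L/\gamma\big|\le\sqrt{2L/\gamma},
\]
uniformly for $\delta y$ in compact subsets of $(0,a)$. Sum over such intervals and let $L\to\infty$. We get $\delta\X_n([b/\delta,b'/\delta])\to2(b'-b)/\gamma$ in probability for $0<b<b'<a$. By \eqref{maximal} and \eqref{stay}, the particles outside this range contribute arbitrarily little when $b$ is near $0$ and $b'$ is near $a$. This proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{shape}]
(i) Under $\P^\rho_{\D^\rho}$, the extinction time is exponential with rate $I(\rho)$. By Proposition \ref{front}, $I(\rho)\sim\eps^2/(2\sigma^2)$. Fix $k>0$ and take $q=(k^2+2k)\eps^2/(2\sigma^2)$, so that $\kappa=k\eps/\sigma^2$. Integrating Theorem \ref{uniform} against $\D^\rho$ gives
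\[
\int e^{-k\eps M/\sigma^2}\,d\D^\rho=\frac{I(\rho)}{I(\rho)+q}+O(\eps)\to\frac1{(1+k)^2}.
\]
Thus $\eps M(\X_0)\Rightarrow\sigma^2G$. Applying Theorem \ref{uniform} conditionally on $\X_0$ gives the joint convergence with $\eps^2\zeta$.

Now take $\delta=\eps$ and $n=\lceil\eps^{-3/2}\rceil$ in Lemma \ref{bulk}, conditionally on $\X_0$. Then $N(\X_n)/M(\X_n)\to2/\gamma$ and $\chi(\X_n)$ converges to the uniform law, in probability. The total variation distance between the laws of $\X_n$ and $\X_0$ is $1-e^{-I(\rho)n}$, which tends to $0$. So the same holds for $\X_0$.

(ii) By Corollary \ref{kestencor}, given $\zeta>t$, the variable $(\zeta-t)/t$ converges in law to a variable $Y$ with $\P(Y>s)=(1+s)^{-1/2}$. By the reflection principle, $Y$ has the law of the hitting time of $0$ by a standard Brownian motion started from $G'$. Theorem \ref{uniform} with $q=k^2/(2t)$ gives
\[
\E^v_\nu\big[e^{-kM(\X_t)/(\sigma\sqrt t)}\,\big|\,\zeta>t\big]\to\E e^{-k^2Y/2}=\E e^{-kG'}.
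\]
Hence $M(\X_t)/\sqrt t\Rightarrow\sigma G'$. Finally, apply Lemma \ref{bulk} with $\delta=t^{-1/2}$ to the configuration at time $t-n$, given $\zeta>t-n$. Since $\P^v_\nu(\zeta>t\mid\zeta>t-n)\to1$, the remaining assertions follow.
\end{proof}

\end{document}
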